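# A short proof of the classification of regular polyhedra of index two with two vertex orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutler and Schulte proved that the finite regular polyhedra of index 2 in $\mathbb E^3$ with two vertex orbits form 22 families. We give a short proof. Such a polyhedron is determined by three plane reflections and one real parameter. The possible triples of reflections are found by solving the equation $z+z'=xy$ in a set of nine numbers. There are eleven triples, and the parameter has two signs. Existence, combinatorial regularity and orientability are proved for all families at once.

## 1. Introduction

### Definitions

A *polyhedron* $P$ is a finite connected graph, whose vertices are distinct points of $\mathbb E^3$, together with a set of cycles called *faces*. Each edge lies on exactly two faces, and each vertex-figure is connected. The *vertex-figure* at $u$ is the graph on the neighbours of $u$ in which two are joined if they are the neighbours of $u$ on some face. Faces need not be planar.

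A *flag* $\Phi$ is an incident triple (vertex, edge, face). Changing only its vertex, edge or face gives the *adjacent* flags $\Phi^0,\Phi^1,\Phi^2$. By the connectedness assumptions, the flags at a vertex are connected by 1- and 2-adjacencies, and all flags are connected by adjacencies. Hence the combinatorial automorphism group $\Gamma(P)$ acts freely on flags. The polyhedron is *orientable* if its flags can be given signs so that adjacent flags have opposite signs.

The *symmetry group* $G(P)\le\Gamma(P)$ consists of the isometries of the affine hull of $P$ that preserve $P$. We always put the origin at the centroid of the vertices, so symmetries are linear. The polyhedron is *regular of index $k$* if $\Gamma(P)$ is flag-transitive and $|\Gamma(P):G(P)|=k$. Two polyhedra with two vertex orbits under their symmetry groups belong to the same *family* if, up to similarity, they differ by multiplying one vertex orbit by a positive number.

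The five Platonic solids, the four Kepler–Poinsot polyhedra and their nine Petrie duals are 18 pairwise dissimilar regular polyhedra of index 1 [8]. Let $Q$ be one of them, and let $0<\lambda\ne1$. The *double* of $Q$ has vertices $p,\lambda p$ for each vertex $p$ of $Q$, and edges $\{p,\lambda p'\}$, $\{\lambda p,p'\}$ for each edge $\{p,p'\}$. Its faces are obtained by running round a face of $Q$, alternating between $Q$ and $\lambda Q$, until the path closes.

Let $Q_\lambda$ be a connected component of the double. It is the whole double unless the graph of $Q$ is bipartite. That happens only for the cube and its Petrie dual, where $Q_\lambda$ is $Q$ with one inscribed tetrahedron rescaled. This is the construction of [4, Lemma 7.3].

**Theorem** (Cutler and Schulte [4, Theorem 7.6]). *The regular polyhedra of index 2 with two vertex orbits form exactly 22 infinite families. Four families have tetrahedral, two octahedral and sixteen icosahedral symmetry. Eighteen of them are the families $\{Q_\lambda\}$, one for each $Q$ above. All these polyhedra are orientable and have face-transitive symmetry groups. Up to similarity, exactly two of them have planar faces.*

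### Previous work

Wills [12] found the five orientable regular polyhedra of index 2 with planar faces. Cutler and Schulte [4] proved the theorem above, and Cutler [3] found the ten polyhedra with one vertex orbit. See [5] for more on the four families not of the form $\{Q_\lambda\}$, and [11] for a survey.

The only earlier proof I know is that of [4], based on the thesis [2]. It eliminates finite subgroups of $O(3)$, referring to [2] for the Platonic rotation groups. It then lists vertex configurations, analyses face stabilizers, and goes through the possible edge lengths and "face shapes" solid by solid. Some of this preparation also serves [3]. The verification that the resulting polyhedra are combinatorially regular is left to the reader or to [2].

### What is new

The contribution here is the proof.

- The symmetry group is seen directly to be generated by three plane reflections, so no other groups need to be eliminated.
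- One equation, (4) below, replaces the analysis of vertex configurations, edge lengths and face shapes.
- One lemma shows that all candidates are polyhedra, and one matrix argument shows that all are combinatorially regular. In the four exceptional families the hidden symmetry comes from $\sqrt5\mapsto-\sqrt5$.

The proof also gives slightly more than the theorem.

**Addendum.** *If $G(P)$ has two flag orbits and two vertex orbits, and all vertices have the same valency, then $P$ is automatically combinatorially regular.*

The only classification we use is the following textbook fact [1, Ch. V], [7].

**(R)** A finite subgroup of $O(3)$ that is generated by plane reflections and has no invariant line is the full symmetry group of a regular tetrahedron, octahedron or icosahedron. These groups have orders $24$, $48$, $120$, and their nontrivial rotations have orders $\{2,3\}$, $\{2,3,4\}$, $\{2,3,5\}$ respectively. The fivefold axes pass through the vertices of the icosahedron.

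The tools have precedents. The generators in Lemma 1 are the standard ones for two-orbit polyhedra [9, 10], and Lemma 2 is a form of Wythoff's construction. Dubrovin and Mazzocco [6] used Gram coordinates for triples of reflections, and the substitution $z\mapsto xy-z$, in their work on the Painlevé VI equation. Conjugating $\sqrt5$ is a classical device for star polyhedra.

## 2. Polyhedra and triples of reflections

A *frame* $\Sigma=(a,b,c;u,v)$ consists of three plane reflections in $O(3)$ and two linearly independent vectors such that:

- $a$ and $c$ fix $u$, while $b$ and $c$ fix $v$;
- the rotations $ac$ and $bc$ have the same order $q\ge3$;
- the group $G=\langle a,b,c\rangle$ is finite.

The *reverse* of $\Sigma$ is $(b,a,c;v,u)$. Linear similarities act on frames in the obvious way.

Put $e=\{u,v\}$ and $H=\langle a,b\rangle$, and let $F$ be the graph with edge set $He$. Define $P(\Sigma)$ to have vertices $gu,gv$, edges $ge$ and faces $gF$, for $g\in G$. Reversing $\Sigma$ does not change $P(\Sigma)$.

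**Lemma 1.** *Let $P$ be a polyhedron in which all vertices have the same valency $q$, and any two flags with the same vertex are equivalent under $G(P)$. Let $\Phi$ be a flag, let $\Psi=\Phi^0$, and let $u,v$ be their respective vertices. Define $a,b,c\in G(P)$ by*
$$a\Phi=\Phi^1,\qquad b\Psi=\Psi^1,\qquad c\Phi=\Phi^2 .$$
*Then $\Sigma=(a,b,c;u,v)$ is a frame, called the frame of $P$ at $\Phi$, and $P=P(\Sigma)$.*

*Proof.* We have $q\ge3$, since otherwise the graph would be a single cycle and could not carry two faces. The symmetries $a,b,c$ are involutions, and for $g\in G(P)$,
$$
\begin{gathered}
(g\Phi)^0=g\Psi,\qquad (g\Phi)^1=ga\Phi,\qquad (g\Psi)^1=gb\Psi,\\
(g\Phi)^2=gc\Phi,\qquad (g\Psi)^2=gc\Psi .
\end{gathered}\tag{1}
$$
So $\langle a,c\rangle$ acts simply transitively on the $2q$ flags at $u$, and $ac$ has order $q$. The same holds for $\langle b,c\rangle$ at $v$. The first group fixes $u$ and moves $v$, and the second fixes $v$ and moves $u$. Hence $u$ and $v$ are linearly independent.

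The nonabelian group $\langle a,c\rangle$ acts faithfully on the orthogonal complement of $u$ in the span of $P$. This complement is therefore a plane. The noncommuting involutions $a,c$ act on it as reflections, since the only other involution in $O(2)$ is central. Thus $a$ and $c$, and likewise $b$, are plane reflections, and $\Sigma$ is a frame.

By (1) and connectedness, every flag is $g\Phi$ or $g\Psi$ with $g\in\langle a,b,c\rangle$. The flags on the face of $\Phi$ are those with $g\in\langle a,b\rangle$. Hence $P=P(\Sigma)$. ∎

Now let $\Sigma$ be any frame. The only line invariant under $ac$ is $\mathbb Ru$, and the only line invariant under $bc$ is $\mathbb Rv$. So $G$ has no invariant line. In particular, the three mirrors have linearly independent normals, and (R) applies.

The stabilizer $G_u$ acts faithfully on $u^\perp$ and contains $\langle a,c\rangle$. It is therefore dihedral of order $2m$, where $q\mid m$. Since $q\geq 3$ and $m\le5$, we get $m=q$. The same applies to $v$, and an isometry in $G_u\cap G_v$ fixes the mirror of $c$ pointwise. Thus
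$$G_u=\langle a,c\rangle,\qquad G_v=\langle b,c\rangle,\qquad G_u\cap G_v=\{1,c\}.\tag{2}$$

**Lemma 2.** *Let $\Sigma$ be a frame with $|u|\ne|v|$. Then $P(\Sigma)$ is an orientable polyhedron with symmetry group $G$. This group has two vertex orbits, one face orbit and two flag orbits, and $\Sigma$ is the frame at $(u,e,F)$. The faces are planar if and only if $u-v$ is perpendicular to the line $L$ in which the mirrors of $a$ and $b$ meet.*

*Proof.* Let $\rho=ba$, a rotation of order $n\ge2$ about $L$. Neither $u$ nor $v$ lies on $L$, since it would then be fixed by $G$. As $|u|\ne|v|$, the points
$$u,\ v,\ \rho u,\ \rho v,\ \dots,\ \rho^{n-1}u,\ \rho^{n-1}v\tag{3}$$
are distinct. Cyclically consecutive ones are joined by the edges $\rho^ke$ and $\rho^kbe$, which make up $He$. So $F$ is a $2n$-gon.

*Two faces on each edge.* Suppose that $gF$ contains $e$. Then $ghe=e$ for some $h\in H$. Since $|u|\ne|v|$, the element $gh$ fixes $u$ and $v$, so it is $1$ or $c$. Hence $gF$ is $F$ or $cF$. The neighbour of $u$ other than $v$ is $(ac)v$ on $F$, and $(ac)^{-1}v$ on $cF$. These differ because $q\ge3$. So $e$, and hence every edge, lies on exactly two faces.

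*Connectedness.* By (2), the neighbours of $u$ are the $q$ points $(ac)^kv$. The face $(ac)^kF$ joins $(ac)^kv$ to $(ac)^{k+1}v$ in the vertex-figure, which is therefore connected. The same holds at $v$. Each of $a,b,c$ fixes an end of $e$, so $G$ preserves the component of the graph containing $e$. Hence the graph is connected, and $P(\Sigma)$ is a polyhedron.

*Symmetries and orientability.* Every flag is the image under $G$ of a flag on $e$, hence of $\Phi=(u,e,F)$ or $\Psi=(v,e,F)$. Since $G$ has no invariant line, the vertices span $\mathbb E^3$ and have centroid $0$. So any symmetry preserves norms, and must take $\Phi$ to some $g\Phi$ with $g\in G$. It then equals $g$. This identifies the symmetry group and its orbits. The reflections $a,b,c$ act on $\Phi,\Psi$ as in Lemma 1, so (1) holds. Giving $g\Phi$ the sign $\det g$ and $g\Psi$ the sign $-\det g$ proves orientability.

*Planarity.* The sets $Hu$ and $Hv$ lie in planes perpendicular to $L$, and their centroids are the projections of $u$ and $v$ on $L$. If these projections coincide, $F$ is planar. Otherwise a plane containing $F$ would contain $L$, $u$ and $v$. It would then be the mirror of both $a$ and $b$, which is impossible. ∎

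## 3. The eleven triples

Put $\tau=(1+\sqrt5)/2$ and $\bar\tau=1-\tau=-1/\tau$. Given a frame, choose normals $\alpha,\beta,\gamma$ of squared length 2 to the mirrors of $a,b,c$. They form a basis, with Gram matrix
$$M=\begin{pmatrix}2&z&x\\ z&2&y\\ x&y&2\end{pmatrix},\qquad x=\langle\alpha,\gamma\rangle,\quad y=\langle\beta,\gamma\rangle,\quad z=\langle\alpha,\beta\rangle .$$

If two such normals have inner product $2\cos\varphi$, the product of the two reflections is a rotation through $2\varphi$. For distinct reflections in $G$, this rotation has order $2$, $3$, $4$ or $5$. The inner product is accordingly
$$0,\qquad \pm1,\qquad \pm\sqrt2,\qquad\text{or one of }\pm\tau,\ \pm\bar\tau .$$
Let $S$ be the set of these nine numbers.

Choose the signs of $\alpha,\beta$ so that $x,y\in\{1,\sqrt2,\tau,\bar\tau\}$. This fixes the basis up to a common sign. If $\alpha^*,\beta^*,\gamma^*$ is the dual basis, then $u\in\mathbb R\beta^*$ and $v\in\mathbb R\alpha^*$. After multiplying $u$ and $v$ by a common nonzero scalar,
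$$u=\beta^*,\qquad v=\mu\alpha^*,\qquad \mu\ne0 .$$
Thus **two frames are similar if and only if they have the same $(x,y,z,\mu)$.**

Reversal changes this quadruple to $(y,x,z,1/\mu)$. Since $ac$ and $bc$ have the same order, either $x=y$ or, reversing if necessary, $(x,y)=(\tau,\bar\tau)$.

**Lemma 3.** *With these normalizations, the quadruples that occur are exactly those with $\mu\ne0$ and $(x,y,z)$ one of the following eleven triples.*

| $(x,y)$ | $z$ | $\Delta=\frac12\det M$ | $G$ |
|---|---|---|---|
| $(1,1)$ | $0$ or $1$ | $2$ | tetrahedral |
| $(\sqrt2,\sqrt2)$ | $1$ | $1$ | octahedral |
| $(1,1)$ | $\tau$ or $\bar\tau$ | $1$ | icosahedral |
| $(\tau,\tau)$ | $1$ or $\tau$ | $2-\tau$ | icosahedral |
| $(\bar\tau,\bar\tau)$ | $1$ or $\bar\tau$ | $2-\bar\tau$ | icosahedral |
| $(\tau,\bar\tau)$ | $0$ or $-1$ | $1$ | icosahedral |

*Proof. Necessity.* The reflection $cac$ has normal $-c\alpha=x\gamma-\alpha$, which is not parallel to $\beta$. Let $z'$ be its inner product with $\beta$. Then
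$$z+z'=xy,\qquad z,z'\in S,\tag{4}$$
and expanding the determinant gives $\Delta=4-x^2-y^2+zz'$.

The product $xy$ is one of $1$, $2$, $-1$, $1+\tau$, $2-\tau$. We solve (4) by comparing coefficients of $1,\tau,\sqrt2$, which are linearly independent over $\mathbb Q$. A summand $\pm\sqrt2$ would force $xy=0$. The remaining possibilities are these.

- Both summands are integers. This gives $1=0+1$, $\ 2=1+1$ and $-1=0+(-1)$.
- Exactly one is an integer. This gives $\tau^2=1+\tau$ and $\bar\tau^2=1+\bar\tau$.
- One lies in $\{\tau,\tau-1\}$ and the other in $\{-\tau,1-\tau\}$. This gives $1=\tau+\bar\tau$ and $-1=(-\tau)+(-\bar\tau)$.

The last solution has $\Delta=4-3-1=0$, which is impossible for a basis. The other six are the rows of the table.

*Existence.* The entries of $M$ lie in $\mathbb Z[\tau]$, or in $\mathbb Z[\sqrt2]$ for the second row. Write a bar for conjugation in this quadratic ring. The leading principal minors of $M$ are $2$, $4-z^2$ and $2\Delta$. By the table, they and their conjugates are positive. So both $M$ and $\bar M$ are positive definite.

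Take a basis $\alpha,\beta,\gamma$ with Gram matrix $M$. In this basis the corresponding reflections have matrices
$$a=I-E_1M,\qquad b=I-E_2M,\qquad c=I-E_3M,\tag{5}$$
where $E_i$ has a $1$ in position $(i,i)$ and zeros elsewhere. Each $g\in G=\langle a,b,c\rangle$ has entries in the ring and satisfies
$$g^{\mathsf T}Mg=M,\qquad \bar g^{\mathsf T}\bar M\bar g=\bar M .$$
So the entries of $g$ and their conjugates are bounded independently of $g$. Only finitely many elements of the ring satisfy such bounds, so $G$ is finite. The values of $x,y$ show that $ac$ and $bc$ have the same order $q\ge3$. Hence $(a,b,c;\beta^*,\mu\alpha^*)$ is a frame for every $\mu\ne0$.

*The group.* In the second row $G$ contains a rotation of order 4, and in the last four rows it contains one of order 5. For the triple $(1,1,0)$ we have $(ac)^3=(bc)^3=(ab)^2=1$, so $G$ is a quotient of the symmetric group $S_4$. For $(1,1,1)$ we have $z'=0$, and the same applies to the generators $cac,b,c$. Now (R) gives the last column. ∎

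## 4. Proof of the theorem and the addendum

Write $\lambda=|v|/|u|$. Let $T$ be the permutation matrix that interchanges the first two coordinates.

**Step 1. Every frame with $\lambda\ne1$ gives a regular polyhedron of index 2.**

If $x=y$, then $TMT=M$, and we put $\theta(g)=TgT$. In the last row, $y=\bar x$ and $z$ is an integer. There $T\bar MT=M$, and we put $\theta(g)=T\bar gT$. In both cases (5) shows that $\theta$ is an involutory automorphism of $G$ that interchanges $a,b$ and fixes $c$.

By (2), $\theta$ interchanges $G_u$ and $G_v$. Hence
$$gu\mapsto\theta(g)v,\qquad gv\mapsto\theta(g)u$$
is a well-defined permutation of the vertices of $P(\Sigma)$. It takes $ge$ to $\theta(g)e$. Since $\theta(H)=H$, it takes $gF$ to $\theta(g)F$. So it is an automorphism, and it interchanges the two flag orbits of Lemma 2. Thus $P(\Sigma)$ is regular of index 2. By the same lemma, it is orientable and face-transitive and has two vertex orbits.

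**Step 2. There are no others.**

Let $P$ satisfy the hypotheses of the addendum, as every regular polyhedron of index 2 with two vertex orbits does. There are as many flag orbits as vertex orbits, so two flags are equivalent exactly when their vertices are. Thus Lemma 1 applies. By connectedness, some edge $\{u,v\}$ joins the two vertex orbits. Let $\Sigma$ be the frame at a flag on this edge, so that $P=P(\Sigma)$.

Suppose that $\lambda=1$. If $x=y$, then $T$ is an isometry interchanging $\alpha^*$ and $\beta^*$, so $\mu=\pm1$. The isometry $\mu T$ takes $\Sigma$ to its reverse, and is therefore a symmetry of $P$ taking $u$ to $v$. If $x\ne y$, then $u$ and $v$ lie on fivefold axes. Having equal length, they are vertices of one icosahedron with symmetry group $G$, so $v\in Gu$. Both conclusions contradict the choice of edge.

Hence $\lambda\ne1$. Together with Step 1, this proves the addendum.

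**Step 3. Counting the families.**

In Step 2 the flags $\Phi$ and $\Phi^0$ on the chosen edge represent both flag orbits. So $P$ determines its frame up to similarity and reversal. Neither operation changes the sign of $\mu$, while rescaling a vertex orbit multiplies $\mu$ by an arbitrary positive number.

The families therefore correspond bijectively to the choices of a triple in the table and a sign of $\mu$. There are $11\cdot2=22$ families, of which 4 are tetrahedral, 2 octahedral and 16 icosahedral. Each is infinite, because $\max(\lambda,1/\lambda)$ is a similarity invariant and takes every value greater than 1.

**Step 4. The eighteen doubled families.**

Let $Q$ be one of the 18 regular polyhedra of index 1. Lemma 1 applies to it too, so $Q=P(\Sigma)$ for the frame $\Sigma=(a,b,c;u,v)$ at a flag $\Phi$. The symmetry taking $\Phi$ to $\Phi^0$ takes $\Sigma$ to its reverse. Hence $x=y$ and $\mu=\pm1$. The table has exactly $9\cdot2=18$ such quadruples. Since the quadruple determines $Q$ up to similarity, each belongs to exactly one $Q$.

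For $0<\lambda\ne1$, consider $P'=P(a,b,c;u,\lambda v)$. By (1), the sequence $u,v,\rho u,\rho v,\dots$, with $\rho=ba$, runs round a face of $Q$. So by (3), the edges and faces of $P'$ are edges and faces of the double of $Q$. Like the double, $P'$ has $q$ edges at each vertex and two faces on each edge. Being connected, it is a component $Q_\lambda$ of the double. Thus the families $\{Q_\lambda\}$ are precisely the 18 families with $x=y$.

**Step 5. Planar faces.**

The line $L$ of Lemma 2 is $\mathbb R\gamma^*$, so the faces are planar exactly when $\mu\langle\alpha^*,\gamma^*\rangle=\langle\beta^*,\gamma^*\rangle$. The dual basis has Gram matrix $M^{-1}$. Computing cofactors turns the planarity condition into
$$\mu\,(2x-yz)=2y-xz,\tag{6}$$
and also gives
$$\lambda^2=\mu^2\,\frac{4-y^2}{4-x^2}.$$

If $x=y$, then (6) forces $\mu=1$ and hence $\lambda=1$, which is excluded. In the last row $\lambda=\tau|\mu|$, and (6) has one solution for each $z$:
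$$z=0:\quad \mu=-\tau^{-2},\ \ \lambda=\tau^{-1};\qquad\qquad z=-1:\quad \mu=\tau^{-4},\ \ \lambda=\tau^{-3}.$$

Both have $\lambda\ne1$, so exactly two of the polyhedra have planar faces. They have quadrilateral and hexagonal faces respectively, five at each vertex. The radii of their vertex spheres are in the ratios $\tau$ and $\tau^3=2+\sqrt5$, in agreement with [4]. ∎
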